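\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ce}{\tilde{\mathbf{c}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{Vertex operator algebras and holomorphic Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $V$ be a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT type, not necessarily rational, with effective central charge $\ce$. We prove that the Jacobi trace functions of the irreducible $V$-modules, multiplied by $\eta(\tau)^{\ce}$, are components of a vector-valued Jacobi form in the strong sense, whatever the index. The exponent $\ce$ is best possible, and we determine all Fourier coefficients of discriminant zero. For holomorphic $V$ the resulting form is an Eisenstein series plus a cusp form. We also show that every nontrivially twisted sector has conformal weight strictly greater than the least conformal weight of a $V$-module, which proves a conjecture of M\"oller.
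\end{abstract}

\section{Introduction}
Krauel and Mason \cite{KM1} proved that the two-variable characters of a strongly regular vertex operator algebra (VOA) constitute a vector-valued \emph{weak} Jacobi form. A weak form of index $m$ may contain terms $q^n\zeta^{\ell}$ with $\ell^2>4mn$, whereas a true Jacobi form may not. They showed that such terms are absent from the suitably normalized character of a holomorphic VOA when $m\leq 4$, and left the case $m>4$ open. In this paper we show that they are absent for every index and every irreducible module, without assuming that the VOA is holomorphic or even rational. We also compute all of the terms with $\ell^2=4mn$.

\medskip
The transformation laws of \cite{KM1} rest on work of Zhu \cite{Z} and Miyamoto \cite{M1}. They were extended to several variables and to $1$-point functions in \cite{KM2}, and recently, under a semisimplicity hypothesis, to a class of quasi-lisse vertex algebras \cite{AEL}. These papers do not address the condition $\ell^2\leq 4mn$. The closest result that we know is due to M\"oller \cite{Mo}: a twisted sector of a strongly regular \emph{holomorphic} VOA has \emph{nonnegative} conformal weight. Together with Li's construction of twisted modules \cite{L2} this already implies the condition $\ell^2\leq 4mn$ in the holomorphic case, although we have not seen the consequence recorded. M\"oller conjectured that the weight is strictly positive when the twist is nontrivial. It is a strict inequality of this kind that controls the terms with $\ell^2=4mn$.

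\medskip
We now fix notation, following \cite{LL} for the general theory. We call a simple VOA $V$ \emph{strongly finite} if
\begin{eqnarray*}
&&(a)\ V=\mathbb{C}\mathbf{1}\oplus V_1\oplus V_2\oplus\cdots,\\
&&(b)\ L(1)V_1=0,\\
&&(c)\ V\ \mbox{is $C_2$-cofinite}.
\end{eqnarray*}
Thus strongly regular means strongly finite and rational. Such a $V$ carries a nondegenerate symmetric invariant bilinear form \cite{L1}, which we scale so that $a(1)b=\ip{a}{b}\mathbf{1}$ for $a,b\in V_1$. There are finitely many irreducible modules $M^1=V,\ldots,M^r$. Their conformal weights $\lambda_j$ and the central charge $\cc$ are rational numbers \cite{M2}. Put
\[
\lambda:=\min_j\lambda_j,\qquad \ce:=\cc-24\lambda,\qquad \delta_j:=\dim M^j_{\lambda}.
\]
The number $\ce$ is the \emph{effective central charge} of \cite{DM2}.

\medskip
Let $H\subseteq V_1$ be a subspace spanned by commuting states whose zero modes are semisimple on $V$ with integer eigenvalues, and let
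\[
\Lambda:=\{\beta\in H \mid \mbox{the eigenvalues of $\beta(0)$ on $V$ lie in $\mathbb{Z}$}\}.
\]
We will see that $\Lambda$ is a positive-definite rational lattice spanning $H$, and that Li's construction gives an action $j\mapsto\beta\cdot j$ of $\Lambda$ on $\{1,\ldots,r\}$. For $\tau$ in the upper half-plane $\mathbb{H}$, $q=e^{2\pi i\tau}$ and $z\in H$, define
\[
J_j(\tau,z):=\Tr_{M^j}\,e^{2\pi i z(0)}q^{L(0)-\cc/24}.
\]
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma:=SL_2(\mathbb{Z})$ and $\alpha,\beta\in\Lambda$, the Jacobi transformations are
\begin{eqnarray*}
(f|\gamma)(\tau,z)&:=&e^{-\pi i c\ip{z}{z}/(c\tau+d)}f\left(\gamma\tau,\frac{z}{c\tau+d}\right),\\
(f|[\alpha,\beta])(\tau,z)&:=&e^{\pi i(\ip{\alpha}{\alpha}\tau+2\ip{\alpha}{z})}f(\tau,z+\alpha\tau+\beta).
\end{eqnarray*}
Our main result is the following, in which $\eta(\tau)$ is the Dedekind eta-function.

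\medskip
\noindent
{\bf Theorem 1} Let $V$ be strongly finite, and let $H$ be as above. The functions $J_j$ are holomorphic on $\mathbb{H}\times H$. Write
\[
\eta(\tau)^{\ce}J_j(\tau,z)=\sum_{n\in\mathbb{Q},\ \mu\in\mathbb{Q}\Lambda}C_j(n,\mu)q^ne^{2\pi i\ip{\mu}{z}}.
\]
\begin{itemize}
\item[(i)] The functions $J_j|\gamma$ $(1\leq j\leq r,\ \gamma\in\Gamma)$ span a finite-dimensional subspace $\mathcal{J}$ of $\sum_k\mathbb{C}[\tau]J_k$ which is stable under all Jacobi transformations.
\item[(ii)] $C_j(n,\mu)=0$ unless $\ip{\mu}{\mu}\leq 2n$.
\item[(iii)] If $\ip{\mu}{\mu}=2n$, then $C_j(n,\mu)=\delta_{(-\mu)\cdot j}$ when $\mu\in\Lambda$, and $C_j(n,\mu)=0$ when $\mu\notin\Lambda$.
\end{itemize}

For a holomorphic VOA, i.e.\ a rational VOA with $r=1$, this identifies the character up to a cusp form. We state the result in one variable, writing $E_{k,m}$ for the Jacobi Eisenstein series of \cite{EZ}, Section 2.

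\medskip
\noindent
{\bf Theorem 2} Let $V$ be strongly regular and holomorphic. Let $0\neq h\in V_1$ be such that $h(0)$ is semisimple with integer eigenvalues, let $e$ be the greatest common divisor of these eigenvalues, and set $m=\ip{h}{h}/2$. For $w\in\mathbb{C}$ and $\zeta=e^{2\pi iw}$ put
\[
\phi_h(\tau,w):=\eta(\tau)^{\cc}\,\Tr_V\,\zeta^{h(0)}q^{L(0)-\cc/24}.
\]
\begin{itemize}
\item[(i)] $\phi_h$ is a Jacobi form of weight $\cc/2$ and index $m$ on the full Jacobi group.
\item[(ii)] $m/e^2$ is a positive integer, and $\phi_h(\tau,w)-E_{\cc/2,\,m/e^2}(\tau,ew)$ is a Jacobi cusp form.
\end{itemize}

\noindent
{\bf Remarks}\\
1. For $H=\mathbb{C}h$, condition (ii) of Theorem 1 reads $\ell^2\leq 4mn$ with $\ell=\ip{\mu}{h}$. If $V$ is rational then $\mathcal{J}=\sum_k\mathbb{C}J_k$ by \cite{KM1}, \cite{KM2}, so $\eta^{\ce}(J_1,\ldots,J_r)^t$ is a vector-valued Jacobi form of weight $\ce/2$. In general further components, polynomial in $\tau$, must be adjoined. By (i) they satisfy the same vanishing condition.\\
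2. Theorem 2(i) is the Supplement to Theorem 2 of \cite{KM1} with the restriction $m\leq4$ removed. (The power of $\eta$ there should be read as $\eta^{\cc}$.)\\
3. The exponent $\ce$ cannot be lowered, since $C_j(0,0)=\delta_j\neq0$ for some $j$. Nor can (c) be relaxed to quasi-lisse. In the simple affine $\mathfrak{sl}_2$ VOA of positive nonintegral admissible level $k$, the nonzero states $e(-1)^n\mathbf{1}$ have weight $n$ and $\ip{\mu}{\mu}=2n^2/k$, so that no power of $\eta$ suffices.\\
4. We prove (ii) by showing that the corresponding weight spaces vanish. It therefore applies equally to the $1$-point functions of \cite{KM2}.\\
5. Two further inequalities come out of the proof: $\dim V_n\leq e^{2\pi\sqrt{\ce n/6}}$ for \emph{every} $n$, and $\ip{\mu}{\mu}\leq 2n$ for every nonzero state of $V$ of weight $n$ and charge $\mu$, even when $\lambda<0$.\\
6. One would expect that $\sum_j\delta_j=1$, in which case the nonzero coefficients in (iii) would all equal $1$. We have not been able to prove this in general.

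\bigskip
Part (iii) of Theorem 1 concerns sectors twisted by the automorphisms $e^{2\pi i\mu(0)}$. It has the following consequence for \emph{arbitrary} automorphisms of finite order.

\medskip
\noindent
{\bf Theorem 3} Let $V$ be strongly finite, and let $g\neq1$ be an automorphism of $V$ of finite order. Every irreducible ordinary $g$-twisted $V$-module has conformal weight strictly greater than $\lambda$.

\medskip
For holomorphic $V$ we have $\lambda=0$, and Theorem 3 is the Main Conjecture of \cite{Mo}. (We do not treat the variant in \cite{Mo} in which (a) is dropped.) Recall that $V$ satisfies the \emph{positivity condition} if $\lambda_j>0$ for all $j\neq1$.

\medskip
\noindent
{\bf Supplement to Theorem 3} Let $V$ be strongly regular, and let $G$ be a finite group of automorphisms such that $V^G$ is strongly regular. If $V$ satisfies the positivity condition, so does $V^G$.

\medskip
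\noindent
The hypothesis on $V^G$ holds for solvable $G$ \cite{M3}, \cite{CM}, and according to the recent preprint \cite{R} it holds for all finite $G$.

\medskip
Part (i) of Theorem 1 follows fairly directly from the theory of pseudo-traces, and the substance of the paper lies in (ii) and (iii). As in \cite{Mo}, we estimate a trace function as $\tau\to0$ and apply $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The trivial estimate used there cannot give a strict inequality. The new tool is a way of bounding dimensions by writing the identity operator as a short sum of commutators of modes. The constants lost in doing so are removed by the familiar device of passing to high tensor powers.

\section{Proofs}
Throughout, $V$ is strongly finite. We will use the following standard facts. Irreducible weak $V$-modules are ordinary and $C_2$-cofinite \cite{ABD}. Their characters converge for $|q|<1$ \cite{Z}, \cite{DLM}. Grading-restricted generalized $V$-modules have finite length, and irreducible modules have projective covers in this category \cite{Hu}.

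\medskip
We begin the proof of Theorem 1 with Li's construction \cite{L2}. For $\beta\in H$ let
\[
\Delta_\beta(\xi):=\xi^{\beta(0)}\exp\Big\{-\sum_{k\geq1}\frac{\beta(k)}{k}(-\xi)^{-k}\Big\}.
\]
If $\beta\in\Lambda$, the operators $Y(\Delta_\beta(\xi)v,\xi)$ define another irreducible module structure on the space $M^j$. We denote its index by $\beta\cdot j$. Since $\Delta_\beta\Delta_{\beta'}=\Delta_{\beta+\beta'}$, this is an action of $\Lambda$. In the new structure $L(0)$ and $a(0)$, for $a\in V_1$ with $\beta(0)a=0$, are replaced by
\begin{equation}\label{flow}
L(0)+\beta(0)+\tfrac12\ip{\beta}{\beta}\qquad\mbox{and}\qquad a(0)+\ip{\beta}{a}.
\end{equation}

A vector has \emph{charge} $\mu\in H$ if each $z(0)$, $z\in H$, acts on it as $\ip{\mu}{z}$. We write $M^j(\mu)$ for the space of vectors of charge $\mu$ in $M^j$, and $M^j_{n,\mu}$ for its subspace of weight $n$. For rational $V$ the next result is essentially contained in \cite{Ma}, whose argument for positivity we follow.

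\begin{proposition}\label{lattice}
$\Lambda$ is a positive-definite rational lattice spanning $H$. Each $M^j$ is the sum of its charge spaces, and the charges that occur form a full coset $\mu_j+\Lambda^*\subseteq\mathbb{Q}\Lambda$ of the dual lattice. The series $J_j$ converges absolutely and locally uniformly on $\mathbb{H}\times H$, and
\begin{equation}\label{elliptic}
J_j|[\alpha,\beta]=e^{2\pi i\ip{\beta}{\mu_j}}J_{\alpha\cdot j}\qquad(\alpha,\beta\in\Lambda).
\end{equation}
\end{proposition}
{\bf Proof:} Suppose that $z\in H$ and $z(0)=0$ on $V$, so that $\mathbb{C}z\subseteq\Lambda$. By (\ref{flow}), for $a\in V_1$ and any $s\in\mathbb{C}$ the number $s\ip{z}{a}$ is an eigenvalue of $a(0)$ on some $M^j$. There are only countably many such eigenvalues. Hence $\ip{z}{V_1}=0$ and $z=0$. The weights of $H$ on $V$ therefore span $H^*$. They are integral on a basis of $H$, so they generate a lattice $P$ of rank $\dim H$, and $\Lambda$ is the lattice dual to $P$.

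Let $\beta\in\Lambda$. Both $L(0)$ and the first operator in (\ref{flow}) are semisimple on $M^j$ with rational eigenvalues. Applying them to $\mathbf{1}$ shows that $\ip{\beta}{\beta}\in\mathbb{Q}$, and it follows that $\beta(0)$ is semisimple on $M^j$ with rational eigenvalues. If $\beta\neq0$, then $\beta(0)$ has an eigenvalue $b\neq0$ on some $V_n$. By (\ref{flow}), $n+kb+k^2\ip{\beta}{\beta}/2\geq\lambda$ for all $k\in\mathbb{Z}$, which forces $\ip{\beta}{\beta}>0$. We may now identify $H^*$ with $H$ and $P$ with $\Lambda^*$.

As $V$ is simple, $Y(v,\xi)w\neq0$ for nonzero $v\in V$ and $w\in M^j$ (\cite{LL}, Section 4.5). Moreover the invariant form pairs $V(\alpha)$ with $V(-\alpha)$. So the charges of $V$ form a group, namely $\Lambda^*$, and those of the irreducible module $M^j$ form one full coset.

By (\ref{flow}),
\begin{equation}\label{flowdim}
\dim M^j_{n,\mu}=\dim M^{\beta\cdot j}_{n+\ip{\beta}{\mu}+\ip{\beta}{\beta}/2,\ \mu+\beta}\qquad(\beta\in\Lambda).
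\end{equation}
Thus $\sum\dim M^j_{n,\mu}e^{-2\pi y(n+\ip{x}{\mu})}$ converges for $y>0$ and $x\in\Lambda$. By convexity of the exponential it converges locally uniformly for $y>0$ and $x\in\mathbb{R}\Lambda$. This gives the convergence of $J_j$, and (\ref{elliptic}) follows from (\ref{flowdim}). $\hfill\Box$

\medskip
Fix once and for all an even sublattice $\Lambda_0\subseteq\Lambda\cap\Lambda^*$ of full rank which fixes every index $j$ and pairs integrally with all charges. A sufficiently divisible multiple of $\Lambda$ will do.

\bigskip
We now prove part (i). Let $\mathcal{C}$ be Zhu's space of genus one $1$-point functions $Z(v,\tau)$. It contains the functions $Z_j(v,\tau)=\Tr_{M^j}o(v)q^{L(0)-\cc/24}$, and $\Gamma$ acts on it by
\[
(Z|\gamma)(v,\tau)=(c\tau+d)^{-k}Z(v,\gamma\tau)\qquad(v\in V_{[k]}).
\]
Here $V_{[k]}$ is the square bracket grading, and rationality is not required \cite{Z}, \cite{DLM}. Miyamoto \cite{M2} showed that $\mathcal{C}$ is spanned by pseudo-trace functions. We use this result in the following form.

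Let $P_j$ be the projective cover of $M^j$, $X=\bigoplus_jP_j$ and $B=\mathrm{End}_V(X)^{op}$. The generalized weight spaces of $X$ are finitely generated projective right $B$-modules. For a symmetric linear function $\varphi$ on $B$, let $\Tr^\varphi$ denote the Hattori--Stallings trace followed by $\varphi$. Then the functions
\[
Z_\varphi(v,\tau):=\Tr^\varphi_X\,o(v)q^{L(0)-\cc/24}
\]
belong to $\mathcal{C}$ (\cite{AN}, Theorem 4.3.4), and every element of $\mathcal{C}$ has this form \cite{GZ}. (In \cite{GZ} this is stated for conformal blocks at a fixed $\tau$. That suffices, since by Zhu's differential equation an element of $\mathcal{C}$ is determined by its values at one $\tau$.) In particular $\mathcal{C}$ is finite-dimensional.

\medskip
Let $e_k\in B$ be the projection onto $P_k$. The functor $X\otimes_B-$ is an equivalence from finite-dimensional left $B$-modules to finite length $V$-modules, and it takes the one-dimensional module on which $e_k$ acts as $1$ to $M^k$. Consequently the generalized eigenspace of $X$ of weight $n$ and charge $\mu$ is isomorphic as a $B$-module to the direct sum over $k$ of $\dim M^k_{n,\mu}$ copies of $e_kB$.

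The nilpotent parts $N$ of $L(0)$ and $N_z$ of $z(0)$ commute with all vertex operators and all endomorphisms of $X$, so they are central nilpotent elements of $B$. A central element $b$ has pseudo-trace $\varphi(e_kb)$ on $e_kB$. Therefore
\begin{equation}\label{pseudo}
J_\varphi:=\Tr^\varphi_X\,e^{2\pi iz(0)}q^{L(0)-\cc/24}=\sum_k\varphi\big(e_ke^{2\pi i(\tau N+N_z)}\big)J_k(\tau,z),
\end{equation}
and the coefficients on the right are polynomials in $\tau$ and $z$.

\medskip
Next we expand in powers of $z$, as in \cite{M1}. Put $v_n=z[-1]^n\mathbf{1}\in V_{[n]}$. Then $z[1]v_n=n\ip{z}{z}v_{n-1}$, and $z[k]v_n=0$ for all other $k\geq0$. Zhu's recursion formula gives, for $T_{p,n}:=\Tr^\varphi_Xz(0)^po(v_n)q^{L(0)-\cc/24}$,
\[
T_{p,n+1}=T_{p+1,n}+n\ip{z}{z}E_2(\tau)T_{p,n-1},\qquad E_2(\tau)=-\tfrac1{12}+2\sum_{k\geq1}\frac{kq^k}{1-q^k}.
\]
(Its proof uses only the symmetry of the trace, and is unaffected by the factor $z(0)^p$, which commutes with every $z(k)$.) Solving the recursion, we get an equality of Taylor series in $z$,
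\begin{equation}\label{taylor}
J_\varphi(\tau,z)=e^{2\pi^2\ip{z}{z}E_2(\tau)}\sum_{n\geq0}\frac{(2\pi i)^n}{n!}Z_\varphi(v_n,\tau).
\end{equation}
The same formula relates $J_j$ to $Z_j$, so each $J_j$ is one of the $J_\varphi$. Since
\[
E_2(\gamma\tau)=(c\tau+d)^2E_2(\tau)-\frac{c(c\tau+d)}{2\pi i},
\]
(\ref{taylor}) shows that $Z_\varphi|\gamma=Z_\psi$ implies $J_\varphi|\gamma=J_\psi$. Hence $\mathcal{J}$ is finite-dimensional, and by (\ref{pseudo}) we have $J_j|\gamma=\sum_kp_k(\tau,z)J_k$ with polynomials $p_k$.

From (\ref{elliptic}) and the identity $(c\tau+d)^{-1}=a-c\gamma\tau$ we obtain, for $\beta\in\Lambda$,
\begin{equation}\label{translate}
(J_j|\gamma)(\tau,z+\beta)=e^{2\pi ia\ip{\beta}{\mu_j}-\pi iac\ip{\beta}{\beta}}\,(J_{(-c\beta)\cdot j}|\gamma)(\tau,z).
\end{equation}
So $\mathcal{J}$ is stable under $[0,\beta]$. It is also stable under $[\beta,0]$, because $f|[\beta,0]=f|S^{-1}|[0,\beta]|S$. Finally, (\ref{translate}) shows that $J_j|\gamma$, like each $J_k$, is periodic under $\Lambda_0$. The polynomial $\beta\mapsto\sum_kp_k(\tau,z+\beta)J_k(\tau,z)$ is thus constant on $\Lambda_0$, hence on $H$. Taking $\beta=-z$ gives $J_j|\gamma=\sum_kp_k(\tau,0)J_k$. This proves part (i).

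\bigskip
We will apply (i) with $\gamma=S^{-1}$, at the point $(i/y,x)$ with $y>0$ and $x\in\mathbb{R}\Lambda$. It says that there are polynomials $p_{jk}$ with
\begin{equation}\label{key}
\sum_{n,\mu}\dim M^j_{n,\mu}\,e^{-2\pi y(n+\ip{x}{\mu}+\ip{x}{x}/2-\cc/24)}=\sum_kp_{jk}(i/y)J_k(i/y,x).
\end{equation}
The terms on the left are nonnegative, and the $p_{jk}(i/y)$ remain bounded as $y\to\infty$. To prove (ii) and (iii) we need good estimates for $J_k(i/y,x)$, and these all come from the next Proposition.

Let $U$ be a tensor power of $V$, with the product invariant form. It satisfies (a) and (b). For $u\in U_E$ write $u_s:=u(s+E-1)$ for the mode that lowers weights by $s$.

\begin{proposition}\label{comm}
Let $g$ be an automorphism of $U$ of finite order, possibly the identity, and let $T$ be a $g$-twisted $U$-module. Let $E\geq1$, and let $u,u'\in U_E$ be quasiprimary eigenvectors of $g$ with mutually inverse eigenvalues. Let $I$ consist of the $2E$ numbers in $(-E,E]$ belonging to the coset of $\mathbb{Z}$ that indexes the modes $u'_s$. There are integers $b_s$, depending only on $U$, $E$ and $I$, such that
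\begin{equation}\label{identity}
\ip{u'}{u}\,\mathrm{Id}_T=\sum_{s\in I}b_s\,(u'_su_{-s}-u_{-s}u'_s).
\end{equation}
\end{proposition}
{\bf Proof:} By (a), $u'(k)u=0$ for $k\geq2E$. By invariance of the form, $u'(2E-1)u=\pm\ip{u'}{u}\mathbf{1}$, with a sign depending only on $U$ and $E$. The commutator formula reads
\[
[u'_s,u_{-s}]=\sum_{k=0}^{2E-1}\binom{s+E-1}{k}o(u'(k)u).
\]
The right side is a polynomial in $s$. Its finite difference of order $2E-1$, formed from its values on $I$, is $o(u'(2E-1)u)=\pm\ip{u'}{u}\mathrm{Id}_T$. $\hfill\Box$

\medskip
For $t>0$ set $F_j(t):=\Tr_{M^j}e^{-tL(0)}$, and put $A:=\pi^2\ce/6$. We will always relate $t$ and $y$ by $t=2\pi/y$, so that $A/t=2\pi y\ce/24$. The first application of (\ref{identity}) is that $F_j(t)$ grows no faster than $e^{A/t}$. The point is that no power of $1/t$ appears, although the polynomials in Theorem 1(i) would allow one.

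\begin{proposition}\label{growth}
We have $F_1(t)\leq e^{A/t}$ for all $t>0$. Furthermore there is a constant $C>0$ such that, for $0<t\leq1$ and all $j$,
\[
F_j(t)\leq Ce^{A/t}\qquad\mbox{and}\qquad F_1(t)\geq C^{-1}e^{A/t}.
\]
\end{proposition}
{\bf Proof:} By Theorem 1(i), $J_1(i/y,0)=(J_1|S)(iy,0)$ is a combination of the $J_k(iy,0)$ with coefficients polynomial in $y$. Hence
\begin{equation}\label{rough}
\limsup_{t\to0}\ t\log F_1(t)\leq A.
\end{equation}

Let $U=V^{\otimes k}$ and let $g$ permute the factors cyclically. By \cite{BDM} there is a $g$-twisted $U$-module $T$ with underlying space $V$, whose grading operator is $L(0)/k$ plus a constant. Thus if $u\in U$ is homogeneous, the vector $u_{-s}\mathbf{1}\in T$ lies in $V_{ks}$.

Let $Q_E\subseteq U_E$ be the space of quasiprimary states, $E\geq1$. By (a) and (b), $\bigoplus_{n\geq1}U_n$ is a sum of lowest weight $\mathfrak{sl}_2$-modules of positive lowest weight, and $U_E$ is the orthogonal direct sum of $Q_E$ and $L(-1)U_{E-1}$. So the form pairs each $g$-eigenspace of $Q_E$ perfectly with the eigenspace for the inverse eigenvalue.

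Apply (\ref{identity}) to the vector $\mathbf{1}\in T$ and take the coefficient of $\mathbf{1}$. This expresses the perfect pairing as a sum of bilinear forms in $(u',u)$. The form coming from $u'_su_{-s}$ depends on $u$ only through $u_{-s}\mathbf{1}$, so has rank at most $\dim V_{ks}$. Likewise the form coming from $u_{-s}u'_s$ has rank at most $\dim V_{-ks}$. Each eigenspace therefore has dimension at most $2D_E$, where $D_E:=\sum_{n\leq kE}\dim V_n$. There are at most $k$ eigenspaces, so
\[
\dim U_E\leq1+\sum_{n=1}^E\dim Q_n\leq2k(E+1)D_E .
\]
For $0<t'<t$ we have $D_E\leq e^{t'E}F_1(t'/k)$. It follows that
\[
F_1(t)^k=\sum_{E\geq0}\dim U_E\,e^{-tE}\leq\frac{2k\,F_1(t'/k)}{(1-e^{t'-t})^2}.
\]
Take $k$th roots and let $k\to\infty$. By (\ref{rough}) we get $\log F_1(t)\leq A/t'$, and letting $t'\to t$ proves the first assertion.

\medskip
For Li's decreasing filtration, $\mathrm{gr}\,V$ is a commutative algebra and $\mathrm{gr}\,M^j$ is a $\mathrm{gr}\,V$-module generated by $M^j/C_2(M^j)$ \cite{L3}. Both products are induced by the $(-1)$st mode and so respect weights, and the filtration is finite on each weight space. Since $M^j/C_2(M^j)$ is finite-dimensional, we conclude that $F_j(t)=O(F_1(t))$ for $t\leq1$. This gives the upper bound for $F_j$. For the lower bound, take $x=0$ in (\ref{key}) and choose $j$ with $\lambda_j=\lambda$. Then $e^{A/t}=O(\sum_kF_k(t))=O(F_1(t))$. $\hfill\Box$

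\medskip
The first inequality in Remark 5 follows on minimizing $\dim V_n\leq e^{tn+A/t}$ over $t$. The second application of (\ref{identity}) compares neighboring charge spaces. Fix $M=M^j$ and set $F(\mu):=\Tr_{M(\mu)}e^{-tL(0)}$. This is positive for $\mu\in\mu_j+\Lambda^*$.

\begin{proposition}\label{convex}
Let $0\neq\alpha\in\Lambda^*$, and let $E_\alpha$ be the least weight occurring in $V(\alpha)$. For all $\mu\in\mu_j+\Lambda^*$ and $t>0$,
\[
F(\mu)^2\leq e^{2tE_\alpha}F(\mu+\alpha)F(\mu-\alpha).
\]
\end{proposition}
{\bf Proof:} The invariant form pairs $V(\alpha)$ with $V(-\alpha)$, so $E_{-\alpha}=E_\alpha\geq1$. Choose $v\in V(\alpha)$ and $v'\in V(-\alpha)$ of this weight with $\ip{v'}{v}\neq0$. They are quasiprimary, because $L(1)$ preserves charges. In $U=V^{\otimes2p}$ take
\[
u=(v\otimes v')^{\otimes p},\qquad u'=(v'\otimes v)^{\otimes p}.
\]
These are quasiprimary of weight $E=2pE_\alpha$, and $\ip{u'}{u}\neq0$. Inside the $U$-module $M^{\otimes2p}$ consider
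\[
K^0=M(\mu)^{\otimes2p},\qquad K^{\pm}=\big(M(\mu\pm\alpha)\otimes M(\mu\mp\alpha)\big)^{\otimes p}.
\]
The modes of $u$ map $K^0$ to $K^+$, and those of $u'$ map $K^0$ to $K^-$. By (\ref{identity}) with $g=1$, the map
\[
K^0_n\longrightarrow\bigoplus_{-E<s\leq E}\big(K^+_{n+s}\oplus K^-_{n-s}\big),\qquad w\mapsto(u_{-s}w,\ u'_sw)_s
\]
is injective. Multiplying dimensions by $e^{-tn}$ and summing over $n$, we find that
\[
F(\mu)^{2p}\leq4E\,e^{tE}\big(F(\mu+\alpha)F(\mu-\alpha)\big)^p.
\]
Since $E=2pE_\alpha$, the result follows by taking $p$th roots and letting $p\to\infty$. $\hfill\Box$

\begin{proposition}\label{equi}
If $x\in\mathbb{R}\Lambda$ and $x\notin\Lambda$, then for each $j$
\[
\Tr_{M^j}\,e^{2\pi ix(0)}e^{-tL(0)}=O(t\,e^{A/t})\qquad(t\to0).
\]
\end{proposition}
{\bf Proof:} Put $f(\mu):=\log F(\mu)+t\ip{\mu}{\mu}/2$. By (\ref{flowdim}), $f$ is periodic under $\Lambda_0$. By Proposition \ref{convex},
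\[
f(\mu+\alpha)+f(\mu-\alpha)-2f(\mu)\geq-tB_\alpha,\qquad B_\alpha:=2E_\alpha-\ip{\alpha}{\alpha}.
\]
Let $R$ be the order of $\alpha$ in the finite group $\Lambda^*/\Lambda_0$, and let
\[
d_k=f(\mu+(k+1)\alpha)-f(\mu+k\alpha).
\]
This sequence has period $R$, has sum zero over a period, and satisfies $d_{k+1}\geq d_k-tB_\alpha$. Summing the inequality over a period gives $B_\alpha\geq0$, which is the second inequality in Remark 5. Going around a period also shows that any two of the $d_k$ differ by at most $RtB_\alpha$. As their mean is zero, $|d_k|\leq RtB_\alpha$.

Now let $\alpha$ run over representatives of the nonzero classes of $\Lambda^*/\Lambda_0$. We conclude that
\[
F(\mu)=e^{f(\mu_j)}e^{-t\ip{\mu}{\mu}/2}(1+O(t))\qquad(t\to0),
\]
uniformly in $\mu\in\mu_j+\Lambda^*$. The trace in question is $\sum_\mu e^{2\pi i\ip{x}{\mu}}F(\mu)$, so it equals $e^{f(\mu_j)}(\theta(x)+O(t)\theta(0))$, where
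\[
\theta(x):=\sum_{\mu\in\mu_j+\Lambda^*}e^{2\pi i\ip{x}{\mu}-t\ip{\mu}{\mu}/2}.
\]
In the same way $F_j(t)=e^{f(\mu_j)}\theta(0)(1+O(t))$. By Poisson summation,
\[
\theta(x)=\kappa\,t^{-(\dim H)/2}\sum_{\beta\in\Lambda}e^{2\pi i\ip{\beta}{\mu_j}}e^{-2\pi^2\ip{x-\beta}{x-\beta}/t}
\]
for a constant $\kappa>0$. Since $x\notin\Lambda$, the quotient $\theta(x)/\theta(0)$ is exponentially small as $t\to0$. So the trace is $O(tF_j(t))$, and Proposition \ref{growth} completes the proof. $\hfill\Box$

\bigskip
We can now finish the proof of Theorem 1. Suppose first that $\mu\notin\Lambda$ and $M^j_{n,\mu}\neq0$. Take $x=-\mu$ in (\ref{key}) and retain a single term on the left. By Proposition \ref{equi},
\[
e^{-2\pi y(n-\ip{\mu}{\mu}/2-\cc/24)}=O\big(y^{-1}e^{2\pi y\ce/24}\big)\qquad(y\to\infty).
\]
In other words $e^{-2\pi y(n-\ip{\mu}{\mu}/2-\lambda)}$ tends to zero. We have shown that
\begin{equation}\label{strict}
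M^j_{n,\mu}\neq0,\ \ \mu\notin\Lambda\quad\Longrightarrow\quad n-\tfrac12\ip{\mu}{\mu}>\lambda.
\end{equation}

Now let $\mu\in\Lambda$. By (\ref{flowdim}),
\[
\dim M^j_{n,\mu}=\dim M^{(-\mu)\cdot j}_{n-\ip{\mu}{\mu}/2,\ 0},
\]
which vanishes if $n-\ip{\mu}{\mu}/2<\lambda$. Together with (\ref{strict}), this shows that vectors of weight $\lambda$ in an irreducible module have charge $0$. So when $n-\ip{\mu}{\mu}/2=\lambda$, the displayed dimension is $\delta_{(-\mu)\cdot j}$. Finally,
\[
\eta(\tau)^{\ce}J_j(\tau,z)=\prod_{k\geq1}(1-q^k)^{\ce}\sum_{n,\mu}\dim M^j_{n,\mu}\,q^{n-\lambda}e^{2\pi i\ip{\mu}{z}},
\]
and the product is a power series $1+O(q)$. Parts (ii) and (iii) follow, and Theorem 1 is proved. $\hfill\Box$

\bigskip
Next we deduce Theorem 2. Here $\lambda=0$, $\ce=\cc$ and $\delta_1=1$. Take $H=\mathbb{C}h$, so that $\Lambda=\mathbb{Z}h/e$. Since $\phi_h(\tau,w)=\phi_{h/e}(\tau,ew)$, we may assume that $e=1$. By (\ref{flow}), $m$ is a weight of $V$, so it is an integer, and it is positive by Proposition \ref{lattice}. By \cite{KM1}, Theorem 2 and the remarks following it, $\phi_h$ obeys the transformation laws of a Jacobi form of index $m$ and weight $\cc/2$ on the full Jacobi group, and $\cc/2$ is divisible by $4$. It is positive, because $1<F_1(t)\leq e^{A/t}$.

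The term $q^n\zeta^{\ell}$ corresponds to $\mu=\ell h/2m$, for which $\ip{\mu}{\mu}=\ell^2/2m$. By Theorem 1(ii) its coefficient vanishes unless $\ell^2\leq4mn$, which proves (i). By Theorem 1(iii), when $\ell^2=4mn$ the coefficient is $1$ if $2m$ divides $\ell$ and is $0$ otherwise. The series $E_{\cc/2,m}$ has exactly the same coefficients for $\ell^2=4mn$ (\cite{EZ}, Theorem 2.1). The difference is therefore a cusp form. $\hfill\Box$

\bigskip
It remains to prove Theorem 3. We use the standard device of coupling $V$ to a lattice theory, so that $g$ becomes an inner automorphism. Let $R\geq2$ be the order of $g$, and let $T$ be an irreducible ordinary $g$-twisted module of conformal weight $\rho$. Let $K=\mathbb{Z}\epsilon$ with $\ip{\epsilon}{\epsilon}=2$, let $V_K$ be the associated lattice VOA, and put
\[
x=\epsilon/2R,\qquad\sigma=e^{2\pi ix(0)}\in\mathrm{Aut}(V_K),\qquad W=(V\otimes V_K)^{g\otimes\sigma}.
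\]
The fixed-point algebra of a finite order automorphism of a simple $C_2$-cofinite VOA satisfying (a) is simple \cite{DM1} and $C_2$-cofinite \cite{M3}. Conditions (a) and (b) are inherited by $W$, so $W$ is strongly finite. Let $\lambda_W$ and $\ce_W=\cc+1-24\lambda_W$ be its invariants.

The effective central charge of $V_K$ is $1$. Applying Proposition \ref{growth} to each of $W$, $V$ and $V_K$, we get
\[
C^{-1}e^{\pi^2\ce_W/6t}\leq\Tr_We^{-tL(0)}\leq\Tr_{V\otimes V_K}e^{-tL(0)}\leq e^{\pi^2(\ce+1)/6t}\qquad(0<t\leq1).
\]
Hence $\ce_W\leq\ce+1$, that is, $\lambda_W\geq\lambda$.

Now take $H=\mathbb{C}\epsilon\subseteq W_1$. Since $V$ is simple, every $R$th root of unity is an eigenvalue of $g$. So every element of $K$ is a charge of $W$, and the lattice $\Lambda$ for $W$ is $\mathbb{Z}\epsilon/2$. In particular $\pm x\notin\Lambda$.

For the appropriate choice of sign, Li's operator $\Delta_{\pm x}$ turns $V_K$ into a $\sigma$-twisted module $T'$ \cite{L2}. By (\ref{flow}), which remains valid in the twisted case, the vector $\mathbf{1}\in T'$ has weight $\ip{x}{x}/2$ and charge $\pm x$. The $(g\otimes\sigma)$-twisted module $T\otimes T'$ restricts to an ordinary $W$-module, and it contains a nonzero vector of weight $\rho+\ip{x}{x}/2$ and charge $\pm x$. One of its composition factors must contain such a vector too. Thus $\rho$ is rational, and (\ref{strict}) applied to $W$ yields
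\[
\rho>\lambda_W\geq\lambda.
\]
This proves Theorem 3. $\hfill\Box$

\bigskip
The Supplement now follows by the argument given in \cite{Mo} for holomorphic $V$. Because $V^G$ is strongly regular, each of its irreducible modules occurs in an irreducible $g$-twisted $V$-module $T$ for some $g\in G$ (\cite{DRX}, Theorem 3.3). All weights of $T$ are positive if $g\neq1$, by Theorem 3. The same is true by hypothesis if $g=1$ and $T\not\cong V$. In the remaining case $T=V$, an irreducible $V^G$-submodule either has positive weights or contains $\mathbf{1}$, and in the latter case it is $V^G$. $\hfill\Box$

\end{document}
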